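\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal recovery of memory kernels]{Optimal recovery of the memory kernel of the generalized Langevin equation from a single trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}

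\begin{document}

\begin{abstract}
Passive microrheology infers the memory kernel $K$ of the generalized Langevin equation from the path of one particle. We determine how accurately this can be done when $K$ is an arbitrary completely monotone function. From the time-averaged mean squared displacement (TAMSD) of a sampled, noisy trajectory, we construct an estimator of $K(t)$ and give an explicit formula for the size of its error. No estimator has an error of smaller order, even if it uses a continuous, noise-free record. For kernels decaying like $t^{-\alpha}$ with $\alpha\ge1/2$, which includes the critical and diffusive regimes, the estimator is asymptotically normal and its variance is optimal, constant included. For $\alpha<1/2$ it attains the parametric rate. We also find the exact optimal error for the storage and loss moduli, and the limit law of the TAMSD in all three regimes, which was left open by Didier and Nguyen.
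\end{abstract}

\maketitle

\section{Introduction}

A microparticle in a viscoelastic fluid feels a drag that depends on its whole past. Its velocity is commonly described by the generalized Langevin equation (GLE) \cite{Kubo,MW}
\begin{equation}\label{gle}
m\dot V(t)=-\gamma V(t)-\int_{-\infty}^tK(t-s)V(s)\,\d s+F(t)+\sqrt{2\gamma}\,\dot W(t).
\end{equation}
Here $m$ is the mass, $\gamma$ is the viscous drag and $W$ is a Brownian motion. The force $F$ is an independent stationary Gaussian process with $\E[F(t)F(s)]=K(|t-s|)$. The memory kernel $K$ carries the mechanical properties of the medium.

Let $X$ be the position of the particle and $M(t)=\E[X(t)^2]$ its mean squared displacement (MSD). The passage from $K$ to $M$ is well understood \cite{Kou,MN,DN}. If $K(t)$ decays like $t^{-\alpha}$, then $M(t)$ grows like $t^\alpha$ for $\alpha<1$, like $t/\log t$ for $\alpha=1$, and like $t$ for $\alpha>1$. These are the \emph{subdiffusive}, \emph{critical} and \emph{diffusive} regimes.

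Experiments run in the opposite direction. One records a path of duration $T$, computes its time-averaged MSD (TAMSD), and converts the result into a kernel or a complex modulus \cite{MW,ETAW}. Didier and Nguyen \cite{DN} ask for the limit law of the TAMSD in the three regimes as a step in this program. Behind their question lies a more basic one:
\begin{center}
\emph{How accurately does one trajectory determine the memory kernel?}
\end{center}

Several parts of the problem have been studied. The variance of the TAMSD for fractional models was computed in \cite{DB}. Its limit law was found in \cite{DZ}, under a power-law expansion of the spectral density that excludes the critical regime. Likelihood methods for finite sums of exponentials appear in \cite{FYEF}, and the uncertainty of the resulting moduli is examined in \cite{HM}. Kernels are also extracted by rational approximation \cite{LBL} and by inverting Volterra equations (see \cite{Salem} for a recent instance). The closest nonparametric result is that of Lang and Lu \cite{LL}, who bound a weighted $L^2$ error of the kernel by the error in the estimated correlation functions. We know of no earlier result that identifies the optimal rate.

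In this paper we assume no parametric form. We only require that $K$ be completely monotone, that is, a mixture of decaying exponentials with an arbitrary relaxation spectrum. Write $R(\omega)=\gamma+\int_0^\infty K(s)\cos(\omega s)\,\d s$. In the first set of results, we estimate $K(t)$ with a squared error of size
\begin{equation}\label{sigmaK}
\sigma_K^2=\frac{4}{\pi T}\int_0^{\Omega}R\big(\omega\vee t^{-1}\big)^2\,\d\omega,\qquad \Omega=\frac{\log(T/t)}{\pi t}.
\end{equation}
We also estimate the storage and loss moduli at frequency $\omega$. Each has a standard error equal to the loss modulus times $(2\log(\omega T)/(\pi\omega T))^{1/2}$. The estimators do not use $m$, $\gamma$ or the regime, and they contain no constant that must be tuned to the medium.

In the second set of results, we show that these errors cannot be improved near any admissible medium. The constant is exact for the moduli. For the kernel it is exact whenever frequencies well above $1/t$ dominate \eqref{sigmaK}. Formula \eqref{sigmaK} has a simple reading. Apart from the flattening of $R$ below $1/t$, it is Bartlett's variance \cite{Bar} for the sample autocovariance of the unobserved thermal force, low-pass filtered at $\Omega$. It reveals a transition at $\alpha=1/2$ that is invisible in the MSD, and it tells how long one must observe in each regime (Corollary~\ref{cor}).

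Several ideas in the proofs come from elsewhere. Sinc kernels and exact constants for classes of analytic functions go back to \cite{GL,GLT}, and flat-top spectral windows to \cite{PR}. The use of logarithmic variables in Laplace inversion is from \cite{MP}. Lemma~\ref{lem:HS} is a Christoffel function bound in the spirit of \cite{MNT}. The work here is to carry these ideas through the nonlinear map from the MSD to the kernel, uniformly over media with singular spectra, and to do so within the cone of completely monotone functions.

Section~\ref{sec:results} states the assumptions and results. Section~\ref{sec:Fourier} collects analytic estimates, and Section~\ref{sec:TAMSD} treats the TAMSD. The estimators are analyzed in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists what remains open.

\section{Assumptions and main results}\label{sec:results}

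\begin{assumption}\label{A1}
\textup{(I)} We have $m,\gamma\ge0$ and $K(t)=\int e^{-xt}\rho(\d x)$, where $\rho$ is a positive measure on $(0,\infty)$ with $\int(1+x)^{-1}\rho(\d x)<\infty$. The drag $\gamma$ and the measure $\rho$ are not both zero, and either $m+\gamma>0$ or $K(0+)=\infty$.
\end{assumption}

We identify such a \emph{medium} with its impedance $Z$, which is analytic off $(-\infty,0]$. We set
\[
Z(z)=mz+\gamma+\int\frac{\rho(\d x)}{z+x},\qquad
R(\omega)=\Re Z(i\omega)=\gamma+\int\frac{x\,\rho(\d x)}{x^2+\omega^2},\qquad
r(\omega)=\frac{R(\omega)}{\pi|Z(i\omega)|^2}.
\]
As in \cite{MN,DN}, $r$ is the spectral density of the stationary velocity. Thus $X$ is the centered Gaussian process with stationary increments and
\[
M(s)=\int_\R e_s(\omega)r(\omega)\,\d\omega,\qquad e_s(\omega)=\frac{|e^{i\omega s}-1|^2}{\omega^2}.
\]

The data are $X_j=X(j\Delta)+\xi_j$ for $0\le j\le N=T/\Delta$. The localization errors $\xi_j$ are independent centered Gaussian variables, independent of $X$, with known variance $\varsigma^2\ge0$. For $s>0$ and $k=\lceil s/\Delta\rceil$, the TAMSD is
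\[
\widehat M(s)=\frac1{N-k+1}\sum_{j=0}^{N-k}(X_{j+k}-X_j)^2-2\varsigma^2 .
\]

Given the lag $t$ of interest, write $n=T/t$ and $\ell=\log n$. Unless stated otherwise, limits are taken along a sequence with $n\to\infty$, along which \emph{the medium and $t,T,\Delta,\varsigma$ may all vary}. The results are therefore uniform over the following class.

\begin{assumption}\label{A2}
There are fixed $\theta,\epsilon\in(0,1/2]$ such that:
\begin{enumerate}
\item[(II)] $|Z(z)|\ge\theta Z(|z|)$ on the sector $\Sigma=\{z\neq0:|\arg z|\le\pi/2+\theta\}$;
\item[(III)] $R(1/t)\ge\theta Z(1/t)$;
\item[(IV)] $\Delta\le t\,n^{-1/2-\epsilon}$ and $\varsigma^2\le t/(\theta Z(1/t))$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem:A2}
Condition (II) excludes arbitrarily sharp inertial resonances. If $m=0$, all terms of $Z(z)$ lie in a sector of opening $|\arg z|$. Hence $|Z(z)|\ge\cos(\frac12\arg z)Z(|z|)$, and (II) holds with $\theta=1/2$ for every kernel. If $m>0$, the term $mz$ is negligible near $0$ and dominant near $\infty$, and $\Re Z>0$ on the closed right half-plane minus the origin. By compactness, each fixed medium satisfies (II) for some $\theta$.

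Condition (III) says that dissipation is not negligible at the frequency $1/t$. Condition (IV) allows localization errors as large as the typical displacement over the lag $t$.
\end{remark}

We now define the estimators. With $b(w)=\exp(4-4\cosh w)$, let
\begin{equation}\label{psi}
\psi_S(w)=b(w)\frac{\sin(Sw)}{\pi w},\qquad \Phi_S(z)=\int_\R\psi_S(u)\exp(ze^u)\,\d u\quad(\Re z<2).
\end{equation}
The Laplace transform of the TAMSD gives an estimator of $1/Z(z)$ for $\Re z>0$:
\[
\widehat Y(z)=\frac{z^2}2\int_0^{T/2}e^{-zs}\widehat M(s)\,\d s.
\]
Taking $S=(\ell+\sqrt\ell)/\pi$, we estimate $K(t)$ and $Z(i/t)$ by
\begin{equation}\label{estimators}
\widehat K=\frac1{2\pi t}\int_{-\ell^3}^{\ell^3}\frac{\Phi_S(1+iy)}{\widehat Y((1+iy)/t)}\,\d y,\qquad
\widehat Z=\int_{-2\log\ell}^{2\log\ell}\frac{\psi_S(u-i/S)}{\widehat Y(ie^{u-i/S}/t)}\,\d u.
\end{equation}
Either is set to zero if its denominator vanishes somewhere on the path of integration.

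Optimality is meant locally. Let $\mathcal U(Z)$ be the set of media $Z'$ with the same $m$ and $\gamma$ such that $|Z'/Z-1|\le1/\ell$ on $\Sigma$ and $|R'/R-1|\le1/\ell$ on $(0,\infty)$. (In this paragraph and in the next two theorems, primes label quantities attached to $Z'$.) For large $n$, these media satisfy Assumption~\ref{A2} with $\theta/2$, so the upper bounds below hold uniformly over $\mathcal U(Z)$. For a real functional $\Psi$ of the medium, define
\[
\mathcal R(\Psi,\delta)=\inf_{\widetilde\Psi}\ \sup_{Z'\in\mathcal U(Z)}\P_{Z'}\big(|\widetilde\Psi-\Psi(Z')|>\delta\big).
\]
The infimum runs over all randomized estimators based on the \emph{entire noise-free path} $\{X(u):0\le u\le T\}$. We write $\Nn$ for a standard normal variable.

\begin{theorem}[The memory kernel]\label{thm:K}
Suppose that \textup{(I)--(IV)} hold, and let $\sigma_K$ be given by \eqref{sigmaK}.

\noindent\textup{(a)} We have $\widehat K-K(t)=O_\P(\sigma_K)$. There is $c=c(\theta)>0$ such that $\liminf\mathcal R(K(t),c\,\sigma_K)\ge1/2$.

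\noindent\textup{(b)} If in addition $tT\sigma_K^2/R(1/t)^2\to\infty$, then $(\widehat K-K(t))/\sigma_K\Rightarrow\Nn$, and
\[
\mathcal R(K(t),x\sigma_K)\to\P(|\Nn|>x)\qquad\text{for every }x>0.
\]
\end{theorem}

Up to a geometric factor, the complex modulus of the medium is $i\omega(Z(i\omega)-im\omega)$, and the loss modulus is $\omega R(\omega)$. The next result therefore concerns the two moduli.

\begin{theorem}[The complex modulus]\label{thm:Z}
Suppose that \textup{(I)--(IV)} hold. Put $\omega=1/t$ and
\[
\sigma_Z^2=\frac2\pi\,R(\omega)^2\,\frac{\log(\omega T)}{\omega T}.
\]
The real and imaginary parts of $(\widehat Z-Z(i\omega))/\sigma_Z$ converge jointly to independent standard normal variables. For every complex $\lambda$ with $|\lambda|=1$ and every $x>0$,
\[
\mathcal R\big(\Re(\bar\lambda Z(i\omega)),x\sigma_Z\big)\to\P(|\Nn|>x).
\]
\end{theorem}

Both standard errors can be estimated from the data (Remark~\ref{rem:student}). Theorems~\ref{thm:K}(b) and~\ref{thm:Z} thus give uniformly valid confidence intervals. In the three regimes, \eqref{sigmaK} takes the following form.

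\begin{corollary}\label{cor}
Fix a medium satisfying \textup{(I)} with $t^\alpha K(t)\to C_\alpha\in(0,\infty)$ for some $\alpha>0$. Let $t\to\infty$ and $n\to\infty$, with $T$ at most polynomial in $t$, and assume \textup{(IV)}. Then Theorem~\ref{thm:K}\textup{(a)} applies, part \textup{(b)} applies if $\alpha\ge1/2$, and
\[
\frac{n\,\sigma_K^2}{K(t)^2}=(1+o(1))\times
\begin{cases}
c(\alpha)\in(0,\infty), & 0<\alpha<\frac12,\\[2pt]
2\log\log n, & \alpha=\frac12,\\[2pt]
\dfrac{4\,\Gamma(1-\alpha)^2\sin^2(\pi\alpha/2)}{\pi^{2\alpha}(2\alpha-1)}\,(\log n)^{2\alpha-1}, & \frac12<\alpha<1,\\[8pt]
4\pi^{-2}(\log t)^2\log n, & \alpha=1,\\[2pt]
4\pi^{-2}\big(R(0)/C_\alpha\big)^2\,t^{2\alpha-2}\log n, & \alpha>1.
\end{cases}
\]
\end{corollary}

In particular, any record with $T\gg t$ gives accuracy $o(K(t))$ in the subdiffusive regime. In the critical regime this accuracy is attainable, locally uniformly, exactly when $T\gg t(\log t)^2\log\log t$. In the diffusive regime it is attainable exactly when $T\gg t^{2\alpha-1}\log t$.

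The last result answers the question in \cite{DN} and does not use complete monotonicity. By \cite{MN,DN}, its hypothesis holds for the kernels considered there, in all three regimes.

\begin{theorem}[The TAMSD]\label{thm:TAMSD}
Fix $\Delta$, $\varsigma$ and a bounded spectral density $r$. Suppose that, as $\omega\to0$, either $r(\omega)/|\omega|^{1-\alpha}$ has a positive finite limit for some $\alpha\in(0,1]$, or $r(\omega)\log(1/|\omega|)$ does. In the latter case put $\alpha=1$. Let $\tau\to\infty$ through multiples of $\Delta$, with $T/\tau\to\infty$. Then the variables
\[
\sqrt{T/\tau}\,\big(\widehat M(s\tau)/M(s\tau)-1\big),\qquad s=1,2,\dots,
\]
converge jointly to centered Gaussian variables with covariance
\[
\frac{4\pi\int e_se_{s'}|\omega|^{2-2\alpha}\,\d\omega}{\int e_s|\omega|^{1-\alpha}\,\d\omega\,\int e_{s'}|\omega|^{1-\alpha}\,\d\omega}.
\]
In the critical and diffusive regimes, the limiting variance at $s=1$ is $4/3$.
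\end{theorem}

\section{Fourier and Mellin analysis of memory}\label{sec:Fourier}

Replacing $X(u)$ by a suitable multiple of $X(tu)$ replaces $Z(z)$ by $Z(z/t)/Z(1/t)$. The assumptions and estimators are equivariant under this change. Except in the proofs of Theorem~\ref{thm:TAMSD} and Corollary~\ref{cor}, we therefore assume
\[
t=1,\qquad Z(1)=1,\qquad T=n.
\]
The constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $\theta$ and $\epsilon$. We write
\[
\Theta(\omega)=2\arg Z(i\omega),\qquad \Lambda(S)=\int_0^SR(\omega\vee1)^2\,\d\omega,\qquad k_z(\omega)=\frac{z}{z^2+\omega^2}.
\]
Thus $n\sigma_K^2=(4/\pi)\Lambda(\ell/\pi)$, and the extra hypothesis in Theorem~\ref{thm:K}(b) reads $\Lambda(\ell/\pi)\to\infty$.

\begin{lemma}\label{lem:medium}
\textup{(a)} On $(0,\infty)$, $R$ is nonincreasing and $\omega^2R$ is nondecreasing. Also $R(\omega)\ge\theta/(1+\omega^2)$, $R(1)\le\sqrt2$ and $K(s)\le1+1/s$.

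\noindent\textup{(b)} For $|\arg z|<\pi$ we have $|Z(z)|\le(|z|+|z|^{-1})/\cos(\frac12\arg z)$. On $\Sigma$ we have $|1/Z(z)|\le C(1+|z|)$. In particular, $r(\omega)\le C(1+|\omega|)$.

\noindent\textup{(c)} The logarithmic derivatives of $R(\omega)$, $Z(i\omega)$ and $r(\omega)$ are $O(1/|\omega|)$, and
\[
r(\zeta)/r(\omega)\le C\max(|\zeta/\omega|,|\omega/\zeta|)^4 .
\]

\noindent\textup{(d)} For $\Re z>0$ we have $\frac{z^2}2\int_0^\infty e^{-zs}M(s)\,\d s=1/Z(z)$. For $s>0$ and $0\le j\le3$,
\[
|M^{(j)}(s)|\le Cs^{1-j}(1+1/s).
\]
\end{lemma}

\begin{proof}
Part (a) follows from the formula for $R$, from (III), and from $(1-e^{-s})K(s)\le Z(1)$.

For $x>0$, $xZ(x)$ is nondecreasing and $Z(x)/x$ is nonincreasing. For $x\le1$ we have $Z(x)\ge R(1)/2$. Since $|z+x|\ge(|z|+x)\cos(\frac12\arg z)$, we also have $|Z(z)|\le Z(|z|)/\cos(\frac12\arg z)$. With (II), these facts give (b) and show that $|Z(i\omega)|$ is comparable to $Z(|\omega|)$. Part (c) then follows from (a) and Cauchy's estimate.

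The function $1/Z$ has positive real part on the right half-plane and is continuous up to $i\R\setminus\{0\}$. It is $o(x)$ as $x\to+\infty$ and $o(1/x)$ as $x\downarrow0$. Its Herglotz representation is therefore $1/Z(z)=\int k_z r\,\d\omega$. The first claim in (d) follows from
\begin{equation}\label{kz}
\frac{z^2}2\int_0^\infty e^{-zs}e_s(\omega)\,\d s=k_z(\omega).
\end{equation}
Laplace inversion gives $M^{(j)}(s)=\frac1{\pi i}\int e^{zs}z^{j-2}Z(z)^{-1}\d z$ along the boundary of $\Sigma\cap\{|z|\ge1/s\}$. Now apply (b).
\end{proof}

The next lemma controls the bias. Complete monotonicity enters because $K(e^w)$ and $Z(ie^w)$ are analytic in the strip $|\Im w|<\pi/2$.

\begin{lemma}\label{lem:reproduce}
Let $g$ be analytic near the strip $|\Im w|\le d$, and suppose that $\int|(bg)(u+iv)|\,\d u\le B$ for $|v|\le d$. Then
\[
\Big|\int_\R\psi_S(u)g(u)\,\d u-g(0)\Big|\le\frac{B}{\pi d}\,e^{-Sd}.
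\]
For $S=(\ell+\sqrt\ell)/\pi$, it follows that
\begin{equation}\label{bias}
\int_\R\psi_S(u)K(e^u)\,\d u=K(1)+o(n^{-1/2}),\qquad \int_\R\psi_S(u)Z(ie^u)\,\d u=Z(i)+o(n^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Move the integral to $\Im w=-d$ and write $\psi_S=b\,(e^{iSw}-e^{-iSw})/(2\pi iw)$. Then move the term with $e^{iSw}$ to $\Im w=d$. This produces the residue $g(0)$, and each remaining integral is at most $Be^{-Sd}/(2\pi d)$.

For \eqref{bias}, take $d=\pi/2-1/S$. On this strip $|b(u+iv)|\le C\exp(-c\cosh(u)/S)$. We also have $|K(e^{u+iv})|\le K(e^u\cos v)$, so by Lemma~\ref{lem:medium} both choices of $g$ are $O(S\cosh u)$. The errors are therefore $O(S^2e^{-\pi S/2})=O(\ell^2e^{-\sqrt\ell/2}n^{-1/2})$.
\end{proof}

Let $\varphi_S(s)=\psi_S(\log s)/s$ for $s>0$, and $\varphi_S(s)=0$ for $s\le 0$. Then $\Phi_S(z)=\int\varphi_S(s)e^{zs}\d s$. On the imaginary axis, $\Phi_S$ is close to an ideal low-pass filter. We denote the difference by
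\[
E_S(\omega)=\Phi_S(i\omega)-e^{i\omega}1_{\{|\omega|\le S\}}.
\]

\begin{lemma}\label{lem:Phi}
Let $S\ge1$.

\noindent\textup{(a)} For $\Re z\le1$ we have $|\Phi_S(z)|\le Ce^{S-c\sqrt{|\Im z|}}$. On the wedges $\Gamma_\kappa=\{1-\kappa|y|+iy:y\in\R\}$ with $\kappa\in\{1/3,1\}$, we have $|\Phi_S(z)|\le Ce^{-c\sqrt{|z|}}$.

\noindent\textup{(b)} We have $|E_S(\omega)|\le CS^{-1/5}$ for $|\omega|\le S^{3/4}$, and
\[
\int|E_S|^2\,\d\omega\le CS^{1/2},\qquad \int|E_S|^2(1+|\omega|/S)^4\,\d\omega\le CS^{3/4}.
\]
Part \textup{(b)} also holds if $b$ is replaced by $e^{-w^2}$.
\end{lemma}

\begin{proof}
(a) For $\Im z\ge0$, move the integral \eqref{psi} to $\Im w=\pi/4$. There the integrand is at most $Ce^S\exp(-c(1+\Im z)e^u-ce^{-u})$, which gives the first bound. The case $\Im z<0$ is symmetric. On the wedges, $\Re(ze^{iv})\le1-|y|/5$ for $|v|\le1/10$. Lemma~\ref{lem:reproduce} with $g(w)=\exp(ze^w)$ then gives $|\Phi_S(z)-e^z|\le Ce^{-c\sqrt{|y|}}$.

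(b) Let $g(u)=b(u)\exp(i\omega e^u)$, $G(u)=(g(u)-g(0))/u$ and $L=2+|\omega|$. For $|\omega|\le S$, integration by parts gives
\[
E_S(\omega)=\frac1\pi\int\sin(Su)G(u)\,\d u=\frac1{\pi S}\int\cos(Su)G'(u)\,\d u .
\]
We have $|G'(u)|\le C\min(L^2,L/|u|)$ for $|u|\le1$, and $\int_{|u|\geq 1}|G'|\le CL$. So $|E_S(\omega)|\le CL\log L/S$, which gives the pointwise bound.

Next, $E_S$ is the Fourier transform of $\varphi_S(s)-\sin(Sy)/(\pi y)$, where $y=s-1$. This difference is $O(1+S|y|)$ for $|y|\le1/2$, and it is $O(1/|y|)$ everywhere. Splitting at $|y|=S^{-1/2}/2$ and using Plancherel's identity gives the first integral bound. Direct differentiation gives $\|\varphi_S^{(j)}\|_2^2\le CS^{2j+1}$ for $j\le4$, so $\int|E_S|^2(1+|\omega|/S)^8\d\omega\le CS$. The second integral bound follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:phase}
For $S\geq1$ we have $\theta^2\le\Lambda(S)\le2S$, $SR(S)^2\le\Lambda(S)$, and
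\[
\int_{1\le|\omega|\le S}R(\omega)^2\cos^2(\omega+\Theta(\omega))\,\d\omega=\Lambda(S)+O(\sqrt{\Lambda(S)}).
\]
Moreover, $1\le\Lambda(S')/\Lambda(S)\le S'/S$ for $S'\ge S$.
\end{lemma}

\begin{proof}
The inequalities hold because $R$ is nonincreasing and $\theta\le R(1)\le\sqrt2$. For the integral, use $2\cos^2x=1+\cos2x$. By Lemma~\ref{lem:medium}(c) and integration by parts,
\[
\int_1^SR^2e^{2i\Theta}e^{2i\omega}\,\d\omega=O\Big(1+\int_1^SR^2\,\frac{\d\omega}\omega\Big)=O(\sqrt{\Lambda(S)}).\qedhere
\]
\end{proof}

\section{Asymptotics of the TAMSD}\label{sec:TAMSD}

A centered quadratic form in a Gaussian vector can be written as $\sum\lambda_i(\Nn_i^2-1)$, with $\Nn_i$ independent standard normal variables. We call $\max|\lambda_i|$ its \emph{norm}. It is an operator norm, and hence subadditive. By Lyapunov's theorem, a sequence of such forms is asymptotically normal if the norms are negligible compared with the standard deviations.

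Let $N_s$ be the number of increments used in $\widehat M(s)$. The norm of $\widehat M(s)-\E\widehat M(s)$ is the largest eigenvalue of their covariance matrix, divided by $N_s$. By Wick's formula,
\begin{equation}\label{wick}
\Cov(\widehat M(s),\widehat M(s'))=\frac2{N_sN_{s'}}\sum_{j}\nu_j\,\tilde c_j^{\,2}.
\end{equation}
Here $\tilde c_j$ is the covariance of two observed increments, at lags $s$ and $s'$, that start $j$ frames apart, and $\nu_j$ is the number of such pairs. For $s,s'\le T/2$, we have $N_s=N(1+O((s+\Delta)/T))$ and
\[
|\nu_j/N-1|\le C\min\big(1,(|j|\Delta+s+s'+\Delta)/T\big).
\]

\begin{proof}[Proof of Theorem~\ref{thm:TAMSD}]
Take $\Delta=1$. The sequence $(X_{j+k}-X_j)_j$ has spectral density $|e^{ik\omega}-1|^2f(\omega)$ on $[-\pi,\pi]$. Here $f(\omega)=r(\omega)/\omega^2+O(1)$, and the bounded term accounts for aliasing and noise. Put
\[
f_\tau(\omega)=\frac{\omega^2f(\omega/\tau)}{\tau^2r(1/\tau)}\,1_{\{|\omega|\le\pi\tau\}}.
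\]
The hypothesis on $r$ gives $f_\tau(\omega)\to|\omega|^{1-\alpha}$ for $\omega\ne0$, and $f_\tau(\omega)\le C(1+|\omega|)^{1-\alpha/2}$.

Divide the data by $(\tau r(1/\tau))^{1/2}$, which tends to infinity. Then $M(s\tau)\to\int e_s|\omega|^{1-\alpha}\d\omega$. For the lags $s\tau$ and $s'\tau$ we have $\tilde c_j=c_\tau(j/\tau)$, where
\[
c_\tau(v)=\int e^{i\omega v}(e^{is\omega}-1)(e^{-is'\omega}-1)\,\omega^{-2}f_\tau(\omega)\,\d\omega .
\]
By dominated convergence, $c_\tau$ converges uniformly to a continuous function $c_\infty$. By Parseval's identity,
\[
\frac1\tau\sum_jc_\tau(j/\tau)^2=2\pi\int e_se_{s'}f_\tau^2\,\d\omega\longrightarrow2\pi\int e_se_{s'}|\omega|^{2-2\alpha}\,\d\omega=\int c_\infty^2\,\d v .
\]
The partial sums over $|j|\le A\tau$ converge to $\int_{-A}^Ac_\infty^2$, so the remaining terms are uniformly small for large $A$. Now \eqref{wick} gives the stated covariance.

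The spectral density of the increments is $O(\tau)$, so the norm of the centered TAMSD is $O(\tau/T)=o(\sqrt{\tau/T})$. The Cram\'er--Wold device completes the proof. For $\alpha=1$, use $\int e_1=2\pi$ and $\int e_1^2=4\pi/3$.
\end{proof}

For the main theorems we need a quantitative version that is uniform in the medium.

\begin{lemma}\label{lem:cov}
Under \textup{(I)--(IV)}, let $0<s,s'\le n/2$ and $p=1+s+s'$. Then
\[
n\Cov(\widehat M(s),\widehat M(s'))=4\pi\int e_se_{s'}r^2\,\d\omega+O(p^5n^{-1/2}).
\]
The integral is $O(p^3)$, and the norm of $\widehat M(s)-\E\widehat M(s)$ is at most $C(1+s)^2\ell/n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:medium}, $e_sr\le Cp^2$ and $\int e_{s'}r\le Cp$, which bounds the integral. Also $|\partial_se_s|\,r\le Cp$. Rounding $s$ and $s'$ up to multiples of $\Delta$ thus changes the integral by $O(p^2\Delta)$, so we may assume that they are such multiples.

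Extend $M$ evenly, and put
\[
c(v)=\tfrac12\big[M(v+s)+M(v-s')-M(v)-M(v+s-s')\big].
\]
Then $\tilde c_j=c(j\Delta)$, except for an $O(1)$ noise term when $j\Delta\in P=\{0,-s,s',s'-s\}$. Lemma~\ref{lem:medium}(d) gives
\[
|c(v)|\le C\min\big(p,\,p^2/(1+|v|)\big),\qquad |c'(v)|\le C\big(1+1/\operatorname{dist}(v,P)\big),
\]
and $|c'(v)|\le Cp^2/v^2$ for $|v|\ge2p$. The first bound and \eqref{wick} yield
\[
n\Cov(\widehat M(s),\widehat M(s'))=2\Delta\sum_jc(j\Delta)^2+O(p^5\ell/n+p\Delta).
\]
To compare this sum with $2\int c^2$, use $|c|\le Cp$ on the cells within distance $\Delta$ of $P$, and the bounds on $c'$ elsewhere. The difference is $O(p^2\Delta\log(1/\Delta))$. Plancherel's identity gives $2\int c^2=4\pi\int e_se_{s'}r^2$, and (IV) finishes the first claim. Finally, for $s'=s$, the norm is at most $N_s^{-1}\sum_{|j|\le N}|\tilde c_j|\le C(1+s)^2\ell/n$.
\end{proof}

Both estimators in \eqref{estimators} integrate $1/\widehat Y$ over a subset of
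\[
\mathcal D=\{z:\Re z\ge\ell^{-4},\ |z|\le\ell^4\}.
\]

\begin{proposition}\label{prop:linear}
We have $\sup_{\mathcal D}|1/\widehat Y-Z|=O_\P(\ell^Cn^{-1/2})$. Let $\mu$ be a complex measure on $\mathcal D$ with total variation at most $\ell^C$, and put $W(\omega)=\int Z(z)^2k_z(\omega)\,\mu(\d z)$. Then
\[
\Re\int\frac{\d\mu}{\widehat Y}=\Re\int Z\,\d\mu+Q+o_\P(n^{-1/2}),
\]
where $Q$ is a centered quadratic form with
\[
n\Var Q=4\pi\|r\Re W\|_2^2+o(1).
\]
If $\liminf n\Var Q>0$, then $Q/\sqrt{\Var Q}\Rightarrow\Nn$.
\end{proposition}

\begin{proof}
We have
\[
\sup_{\mathcal D}|\widehat Y-\E\widehat Y|\le\ell^8\int_0^{n/2}e^{-s/\ell^4}|\widehat M(s)-\E\widehat M(s)|\,\d s,
\]
and the right side has mean $O(\ell^Cn^{-1/2})$ by Lemma~\ref{lem:cov}. By Lemma~\ref{lem:medium}(d), $|\E\widehat M(s)-M(s)|$ is $O(1)$ for $s\le\Delta$ and $O(\Delta(1+1/s))$ for $s>\Delta$. Hence
\[
\sup_{\mathcal D}|\E\widehat Y-1/Z|=O(\ell^Cn^{-1/2-\epsilon/2}).
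\]
Since $|Z|\le C\ell^4$ on $\mathcal D$, expanding the reciprocal gives, uniformly on $\mathcal D$,
\[
1/\widehat Y=Z-Z^2(\widehat Y-\E\widehat Y)+O_\P(\ell^Cn^{-1/2-\epsilon/2}).
\]
This proves the first claim. It also proves the expansion, with
\[
Q=-\int_0^{n/2}w(s)\big(\widehat M(s)-\E\widehat M(s)\big)\d s,\qquad w(s)=\tfrac12\Re\int z^2Z(z)^2e^{-zs}\mu(\d z).
\]
Here $|w(s)|\le\ell^Ce^{-s/\ell^4}$, and $\int_0^\infty w(s)e_s\,\d s=\Re W$ by \eqref{kz}. Lemma~\ref{lem:cov} now gives the variance. It also shows that $Q$ has norm $O(\ell^C/n)$, which gives the last claim.
\end{proof}

\section{Asymptotic distribution of the estimators}\label{sec:upper}

In this section $S=(\ell+\sqrt\ell)/\pi$ and $\Lambda=\Lambda(S)$. By Lemma~\ref{lem:phase}, $\Lambda/\Lambda(\ell/\pi)\to1$.

\begin{proof}[Proof of Theorem~\ref{thm:K}, upper bounds]
Apply Proposition~\ref{prop:linear} to $\mu(\d z)=\Phi_S(z)\,\d z/(2\pi i)$ on the segment $\Re z=1$, $|\Im z|\le\ell^3$. Its total variation is $O(\ell^4)$. By Lemma~\ref{lem:Phi}(a), extending the segment to the whole line changes $\int Z\,\d\mu$ by $O(1/n)$ and $W(\omega)$ by $O(n^{-1}(1+\omega^2)^{-1})$.

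The function $\varphi_S(s)e^s$ belongs to the Schwartz class, vanishes for $s\le0$, and has Fourier transform $\Phi_S(1+iy)$. By Fourier inversion, the terms $mz+\gamma$ do not contribute, and
\[
\frac1{2\pi}\int_\R\Phi_S(1+iy)Z(1+iy)\,\d y=\int_0^\infty\varphi_S(s)K(s)\,\d s=K(1)+o(n^{-1/2}).
\]
The last step is \eqref{bias}. Thus $\widehat K-K(1)=Q+o_\P(n^{-1/2})$.

To compute $W$, move the line $\Re z=1$ to a wedge, as Lemma~\ref{lem:Phi}(a) permits. If $|\omega|<2$, move it to $\Gamma_{1/3}$, crossing no pole. If $|\omega|\ge2$, move it to $\Gamma_1$, crossing the poles $\pm i\omega$ of $k_z(\omega)$, each with residue $1/2$. In both cases $|k_z(\omega)|\le C|z|/(1+\omega^2)$ on the wedge. Therefore
\[
W(\omega)=1_{\{|\omega|\ge2\}}\Re\big[\Phi_S(i\omega)Z(i\omega)^2\big]+O\big((1+\omega^2)^{-1}\big).
\]
Multiply by $\pi r=R/|Z|^2$. Since $r/(1+\omega^2)$ is bounded in $L^2$,
\[
\pi\|r\Re W\|_2=\big\|R\cos(\omega+\Theta)\big\|_{L^2(1\le|\omega|\le S)}+O\big(1+\|RE_S\|_{L^2(|\omega|\ge1)}\big).
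\]
Splitting at $|\omega|=S^{3/4}$ and using Lemma~\ref{lem:Phi}(b), we obtain
\[
\int_{|\omega|\ge1}R^2|E_S|^2\,\d\omega\le CS^{-2/5}\Lambda+CR(S^{3/4})^2S^{1/2}\le CS^{-1/4}\Lambda .
\]
Lemma~\ref{lem:phase} now gives $\pi\|r\Re W\|_2=\sqrt\Lambda+O(1+S^{-1/8}\sqrt\Lambda)$. Hence $n\Var Q=O(\Lambda)$ in all cases, and $n\Var Q=(4/\pi+o(1))\Lambda$ if $\Lambda\to\infty$. Proposition~\ref{prop:linear} gives the claims on $\widehat K$.
\end{proof}

For the modulus we use $J_S(v)=\int_0^Se^{i\xi v}\d\xi$. For real $v$, $|J_S(v)|\le2/|v|$. By Plancherel's identity, $\int|J_S|^2=2\pi S$ and $\int J_S^2=0$. Thus
\begin{equation}\label{JS}
\int_\R\big(\Re[\lambda J_S(v)]\big)^2\,\d v=\pi S\qquad\text{whenever }|\lambda|=1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Z}, limit law]
Let $\mu$ be the measure that defines $\widehat Z$ in \eqref{estimators}. It is the image of $\psi_S(w)\,\d w$ under $z=ie^w$, along a segment of the line $\Im w=-1/S$. Because $b$ decays doubly exponentially, extending the segment to the whole line again has a negligible effect. By Cauchy's theorem and \eqref{bias}, $\int Z\,\d\mu=Z(i)+o(n^{-1/2})$.

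The function $W$ is even. For $\omega=e^v>0$, up to $O(n^{-1}(1+\omega^2)^{-1})$,
\[
W(\omega)=\frac1{2\pi i}\int_{\Im w=-1/S}\frac{b(w)(e^{iSw}-e^{-iSw})}{w}\,Z(ie^w)^2\,\frac{ie^w}{\omega^2-e^{2w}}\,\d w .
\]
Move the term with $e^{-iSw}$ to $\Im w=-1$. Move the term with $e^{iSw}$ to $\Im w=1$, crossing the poles at $0$ and $v$. For $v\ne0$ this gives
\[
W(\omega)=\frac i{2\omega}\Big[\frac{Z(i)^2}{\sinh v}-\frac{b(v)Z(i\omega)^2e^{iSv}}{v}\Big]+O\big((1+\omega^2)^{-1}\big).
\]
So $W(\omega)=O((1+\omega^2)^{-1})$ for $|v|\ge1$. For $|v|\le1$, Lemma~\ref{lem:medium}(c) gives
\[
r(\omega)W(\omega)=\frac{R(1)}{2\pi}e^{i\Theta(1)}J_S(v)+O(1).
\]
By \eqref{JS}, for $|\lambda|=1$,
\[
4\pi\|r\Re(\bar\lambda W)\|_2^2=2R(1)^2S+O(\sqrt S)=(1+o(1))\,n\sigma_Z^2 .
\]
Apply Proposition~\ref{prop:linear} to $\bar\lambda\mu$ and use the Cram\'er--Wold device.
\end{proof}

\begin{remark}\label{rem:student}
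Let $\widehat R(\omega)=\Re\big(1/\widehat Y(\ell^{-4}+i\omega)\big)$ for $1\le\omega\le\ell$. On this range $R(\omega)\ge c\ell^{-2}$ and $Z(\ell^{-4}+i\omega)-Z(i\omega)=O(\ell^{-4})$. By Proposition~\ref{prop:linear}, $\widehat R/R\to1$ uniformly, in probability. Substituting $\widehat R$ for $R$ therefore estimates $\sigma_K$ and $\sigma_Z$ with vanishing relative error.
\end{remark}

\section{Lower bounds for the estimation error}\label{sec:lower}

The argument has three steps.

\smallskip
\noindent\textbf{Step 1}: we bound the information that a record of length $n$ holds about a change of spectral density.

\noindent\textbf{Step 2}: we show that any perturbation of $Z$ whose relaxation spectrum is not too large can be realized within the completely monotone class.

\noindent\textbf{Step 3}: we construct such perturbations that match the estimators.

\smallskip
Let $H$ be the closure in $L^2(r\,\d\omega)$ of the span of the functions $(e^{i\omega u}-1)/(i\omega)$, $0\le u\le n$. Let $\Pi$ be the orthogonal projection onto $H$. For a bounded, real, even function $g$, let $A[g]f=\Pi(gf)$ for $f\in H$. If the spectral density is changed from $r$ to $(1+g)r$, the covariance operator of the record changes from $I$ to $I+A[g]$. Clearly $\|A[g]\|\le\|g\|_\infty$.

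\begin{lemma}\label{lem:HS}
Uniformly in $g$ and in the medium, the Hilbert--Schmidt norm of $A[g]$ satisfies
\[
\|A[g]\|_{\HS}^2\le(1+o(1))\frac n{2\pi}\int g^2\,\d\omega+C\sqrt n\,\|g\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(f_j)$ of $H$ from the span. Then $\|A[g]\|_\HS^2\le\int g^2\sum_j|f_j|^2\,r\,\d\omega$, and $\sum_j|f_j(\zeta)|^2$ is at most the supremum of $|f(\zeta)|^2$ over unit vectors $f$ in the span.

Fix a real $\chi\in C_c^\infty(-1,2)$ that equals $1$ near $[0,1]$, and put $\chi_n(\zeta)=\frac1{2\pi}\int\chi(u/n)e^{i\zeta u}\d u$. Let $f$ be a unit vector in the span. Then $\omega^2f(\omega)$ is the Fourier transform of a distribution supported in $[0,n]$, so
\[
\zeta^2f(\zeta)=\int\omega^2f(\omega)\chi_n(\zeta-\omega)\,\d\omega\qquad\text{for all complex }\zeta .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
|f(\zeta)|^2\le\int|\chi_n(\zeta-\omega)|^2\,\frac{\omega^4}{|\zeta|^4\,r(\omega)}\,\d\omega .
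\end{equation}

First let $\zeta$ be real with $|\zeta|\ge n^{-1/2}$. By Lemma~\ref{lem:medium}(c), the ratio $(\omega/\zeta)^4r(\zeta)/r(\omega)$ is at most $C(1+\sqrt n\,|\omega-\zeta|)^8$. It tends to $1$ uniformly for $|\omega-\zeta|\le n^{-3/4}$. Since $\chi_n$ decays rapidly on the scale $1/n$, we obtain
\[
r(\zeta)\sum_j|f_j(\zeta)|^2\le\Big(\int\chi^2+o(1)\Big)\frac n{2\pi}.
\]
The left side does not depend on $\chi$, and $\int\chi^2$ can be taken arbitrarily close to $1$.

Next, fix one $\chi$. We have $\omega^4/r(\omega)\le C(1+|\omega|)^8$, so \eqref{CS} gives $|f|\le e^{C\sqrt n}$ on the circle $|\zeta|=2n^{-1/2}$. If $f$ vanishes to order $k$ at the origin, Schwarz's lemma gives $|f|\le2^{-k}e^{C\sqrt n}$ on $I_0=[-n^{-1/2},n^{-1/2}]$. Such $f$ form a subspace of codimension at most $k$, and $r\le C$ on $I_0$. The $(k+1)$st singular value of the restriction map $H\to L^2(I_0,r\,\d\omega)$ is therefore at most $\min(1,2^{-k}e^{C\sqrt n})$. Summing the squares gives $\int_{I_0}\sum_j|f_j|^2r\,\d\omega\le C\sqrt n$.
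\end{proof}

We use the local asymptotic minimax theorem of H\'ajek and Le Cam \cite[Theorem 3.11.5]{VW} in the following form. Suppose that, for each fixed $a\in\R$,
\[
\log(\d\P_a/\d\P_0)=aG_n-a^2/2+o_{\P_0}(1),\qquad G_n\Rightarrow\Nn\text{ under }\P_0.
\]
Then for any estimators $\tilde a_n$ and any $x>0$,
\begin{equation}\label{LAM}
\sup_{\mathcal A\subset\R\text{ finite}}\ \liminf_n\ \max_{a\in\mathcal A}\ \P_a(|\tilde a_n-a|>x)\ge\P(|\Nn|>x).
\end{equation}

From now on $S=(\ell-\sqrt\ell)/\pi$ and $h_0(x)=x(1+x)^{-4}$.

\begin{proposition}\label{prop:lower}
Let $D(z)=\int_0^\infty h(x)(z+x)^{-1}\d x$, where $h$ is real and
\begin{equation}\label{admissible}
|h(x)|\le\ell^Ce^{\pi S/2}h_0(x),\qquad |D(i\omega)|\le\ell^C(1+\omega^2)^{-1}.
\end{equation}
Put $q(\omega)=-\Re[D(i\omega)e^{-i\Theta(\omega)}]/R(\omega)$. Suppose that $\mathcal V\ge\max(c,\|q\|_2^2)$ and $\|D(i\cdot)/R\|_2^2=O(\mathcal V)$, and set $\delta=(4\pi/(n\mathcal V))^{1/2}$. Let $\Psi$ be a real linear functional of the medium with $\Psi(D)>0$. Then for every $x>0$,
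\[
\liminf\mathcal R\big(\Psi,x\delta\Psi(D)\big)\ge\P(|\Nn|>x).
\]
\end{proposition}

\begin{proof}
Let $\eta=\ell^{-2}$, and let $Z_a$ be the medium with relaxation spectrum
\[
\rho(\d x)+\big(\eta h_0(x)+a\delta h(x)\big)\,\d x .
\]
By \eqref{admissible}, $\delta|h|\le\ell^Ce^{-\sqrt\ell/2}h_0=o(\eta)h_0$. For fixed $a$ and large $n$, the added density thus lies between $0$ and $2\eta h_0$, and the kernel is completely monotone. Moreover,
\[
|Z_a-Z|\le\frac{C\eta}{1+|z|}\ \text{ on }\Sigma,\qquad |R_a-R|\le\frac{C\eta}{1+\omega^2}.
\]
By Lemma~\ref{lem:medium}, $Z_a/Z$ and $R_a/R$ are both $1+O(\eta)$, so $Z_a\in\mathcal U(Z)$.

We have $r_a-r_0=-\frac{a\delta}\pi\Re\big[D/(Z_aZ_0)\big]$ on the imaginary axis. Hence
\[
g_a:=r_a/r_0-1=a\delta\big(q+O(\eta|D|/R)\big),\qquad \|g_a\|_\infty=O(|a|\,\ell^Cn^{-1/2}).
\]
Apply Lemma~\ref{lem:HS} to the medium $Z_0$, and put $A=A[\delta q]$. We obtain
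\[
\|A\|+\|A[g_a]\|\to0,\qquad\|A[g_a]-aA\|_\HS\to0,\qquad I_n:=\tfrac12\|A\|_\HS^2\le1+o(1).
\]
Let $\lambda_i$ be the eigenvalues of $A[g_a]$. The log-likelihood ratio of the record under $Z_a$ against $Z_0$ is
\[
\frac12\sum_i\Big(\frac{\lambda_i\Nn_i^2}{1+\lambda_i}-\log(1+\lambda_i)\Big)=\frac12\sum_i\lambda_i(\Nn_i^2-1)-\frac14\sum_i\lambda_i^2+o_\P(1).
\]
This equals $aQ_n-a^2I_n/2+o_\P(1)$, where $Q_n$ is the centered quadratic form associated with $A/2$. It has variance $I_n$ and vanishing norm.

Give the estimator one further independent observation, normal with mean $a\sqrt{(1-I_n)_+}$ and variance $1$. This can only reduce the minimax risk. The enlarged experiment satisfies the hypothesis of \eqref{LAM}. Since $\Psi(Z_a)=\Psi(Z_0)+a\delta\Psi(D)$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}, lower bounds]
In this proof, $\varphi_\xi$ and $E_\xi$ are formed with the window $e^{-w^2}$ in place of $b$, and $\Lambda=\Lambda(S)$. Let $\nu$ be the positive measure on $[1,S]$ with $\nu([\xi,S])=R(\xi)^2$. By Lemma~\ref{lem:medium}(a), it has an atom of mass $R(S)^2$ at $S$, and elsewhere a density at most $4R(\xi)^2/\xi$. We perturb the kernel in the direction
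\[
k(s)=\int\varphi_\xi(s)\,\nu(\d\xi),\qquad\text{for which}\qquad k(1)=\frac1\pi\int\xi\,\nu(\d\xi)=\frac\Lambda\pi .
\]

The function $k$ is analytic in $\Re s>0$ and smooth up to the imaginary axis. On the closed half-plane, $k$ and its first three derivatives are $O(S^Ce^{\pi S/2}\exp(-\frac12(\log|s|)^2))$. Put $h(x)=\frac1{2\pi}\int k(iy)e^{ixy}\d y$. By Cauchy's theorem, $h$ vanishes for $x\le0$ and $k(s)=\int_0^\infty e^{-xs}h(x)\,\d x$. The function $h$ is real, and both $h'(x)$ and $x^3h(x)$ are $O(S^Ce^{\pi S/2})$. This gives the first bound in \eqref{admissible}. The second holds because $D$ is the Laplace transform of $k$, and $\|k\|_1+\|k''\|_1=O(S^C)$ on the real line.

By the definition of $E_\xi$,
\[
D(i\omega)=e^{-i\omega}R(|\omega|\vee1)^2\,1_{\{|\omega|\le S\}}+\int\overline{E_\xi(\omega)}\,\nu(\d\xi).
\]
Since $R(\xi)/R(\omega)\le(1+|\omega|/\xi)^2$, Lemma~\ref{lem:Phi}(b) gives $\|E_\xi/R\|_2\le C\xi^{3/8}/R(\xi)$. By Minkowski's inequality, the last integral, divided by $R$, has $L^2$ norm at most
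\[
C\int_1^S\xi^{-5/8}R(\xi)\,\d\xi+CS^{3/8}R(S)\le C\Lambda^{3/8}.
\]
Here we used $R\le\sqrt2$ on $[1,\Lambda\vee1]$, the Cauchy--Schwarz inequality beyond that interval, and $SR(S)^2\le\Lambda$. With Lemma~\ref{lem:phase}, we conclude that
\[
\|D(i\cdot)/R\|_2^2=O(\Lambda),\qquad\|q\|_2=\sqrt\Lambda+O(\Lambda^{3/8}).
\]

Apply Proposition~\ref{prop:lower} with $\Psi=K(1)$ and $\mathcal V=\max(\Lambda,\|q\|_2^2)$. Then
\[
\big(\delta\Psi(D)\big)^2=\frac{4\Lambda^2}{\pi n\mathcal V}.
\]
This is at least $c\sigma_K^2$ in all cases, which proves (a). It equals $(1+o(1))\sigma_K^2$ if $\Lambda\to\infty$, which gives the lower bound in (b). The matching upper bound on $\mathcal R$ comes from $\widehat K$, since $\sigma_K$ varies by a factor $1+O(1/\ell)$ over $\mathcal U(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}, lower bound]
For $|\arg z|\le\pi$, put $w=\log z-i\pi/2$ and
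\[
D_+(z)=\lambda e^{-w^2}J_S(-w),\qquad D(z)=D_+(z)+\overline{D_+(\bar z)} .
\]
Since $\Im w\le\pi/2$, we have $|D(z)|\le CSe^{\pi S/2}e^{-(\log|z|)^2}$. By Cauchy's formula, $D$ has the form required in Proposition~\ref{prop:lower}, with $h(x)=-\pi^{-1}\Im D(-x+i0)$.

For $\omega=e^v>0$, the second term of $D(i\omega)$ is evaluated at $\Im w=-\pi$, where $|J_S(-w)|\le1/\pi$. Hence
\[
D(i\omega)=e^{-v^2}\big(\lambda J_S(-v)+O(1)\big).
\]
Thus \eqref{admissible} holds and $\|D(i\cdot)/R\|_2^2=O(S)$. By Lemma~\ref{lem:medium} and \eqref{JS},
\[
\|q\|_2^2=2\pi S/R(1)^2+O(\sqrt S).
\]
For $\Psi(Z)=\Re(\bar\lambda Z(i))$ we have $\Psi(D)=S+O(1)$. Taking $\mathcal V=\|q\|_2^2$ gives
\[
\big(\delta\Psi(D)\big)^2=(1+o(1))\,\frac{2R(1)^2S}{n}=(1+o(1))\,\sigma_Z^2 .
\]
Proposition~\ref{prop:lower} gives the lower bound, and $\widehat Z$ attains it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
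We return to the original units. Condition (II) holds by Remark~\ref{rem:A2}. As $\omega\downarrow0$, the Abelian theorems of \cite{MN} and \cite[Proposition 3.2]{DN} give
\[
R(\omega)=(1+o(1))\times\begin{cases}
C_\alpha\Gamma(1-\alpha)\sin(\pi\alpha/2)\,\omega^{\alpha-1},&\alpha<1,\\
C_1\log(1/\omega),&\alpha=1,\\
R(0),&\alpha>1.
\end{cases}
\]
By Karamata's Abelian theorem, $Z(\omega)$ has the same asymptotics without the sine factor. Hence (III) holds for large $t$. Since $T$ is polynomial in $t$, we have $\Omega\to0$, and $\log(1/\omega)/\log t\to1$ uniformly on $[1/t,\Omega]$. Substituting in \eqref{sigmaK} gives the stated formulas. It also shows that $tT\sigma_K^2/R(1/t)^2\to\infty$ exactly when $\alpha\ge1/2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For the linear GLE with a completely monotone kernel, one trajectory determines the kernel and the complex modulus at the rates in Theorems~\ref{thm:K} and~\ref{thm:Z}. The sampled TAMSD already attains these rates, and no model of the relaxation spectrum is needed. The cutoff $\Omega$ in \eqref{sigmaK} has a concrete meaning. An oscillation of the relaxation spectrum with frequency $S$ in the variable $\log x$ reaches the data damped by $e^{-\pi S/2}$. It falls below the noise level $n^{-1/2}$ at $S=(\log n)/\pi$.

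Three questions are left open. First, for $\alpha<1/2$ we have identified the optimal error of the kernel only up to a constant factor. Second, condition (IV) keeps the lag well above the frame interval. At lags of a few frames, aliasing may change the optimal rate, and an unknown localization error would have to be estimated as well. Third, the proofs use the Gaussianity of the path, so they do not cover a particle in an anharmonic potential.

\end{document}
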